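\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\modG}{\vert G\vert}
\newcommand{\tanG}{\vert G\vert_{\Theta}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\down}[1]{\lceil #1\rceil}
\renewcommand{\subset}{\subseteq}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainTheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}

\title[Topological spanning trees and the ends of infinite graphs]{Topological spanning trees\\and the ends of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

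\keywords{infinite graph; end; topological spanning tree; tangle; special tree}
\subjclass[2020]{05C63, 05C05, 54D35, 03E50}

\begin{abstract}
We construct a connected graph that has no topological spanning tree, answering a question of Diestel and K\"uhn. We also show that the ends of a connected graph can always be covered by countably many spanning trees, but in general not by finitely many.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems about the spanning trees of finite graphs extend to locally finite connected graphs once spanning trees are replaced with \emph{topological spanning trees}. These are path-connected subspaces of the end compactification that contain all vertices and ends but no circle, see e.g.~\cite[Chapter~8]{Bible}. The hope of extending this theory to arbitrary graphs is one of the main reasons for seeking compactifications of graphs that are not locally finite. Diestel~\cite{EndsAndTangles} obtained such a compactification by adding tangles, and Kurkofka and Pitz~\cite{KPStoneCech} described it in terms of the Stone-\v{C}ech compactification. Before any of the theory can be extended, however, one has to know whether topological spanning trees exist.

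This question has its origin in a conjecture of Halin~\cite{Halin} from 1964, that every connected graph has a spanning tree containing, up to tails, exactly one ray from each end. Seymour and Thomas~\cite{SeymourThomas} and Thomassen~\cite{Thomassen} refuted the conjecture, and Carmesin~\cite{Carmesin} later proved it for the undominated ends. The graph of Seymour and Thomas has just one end, so the trouble there is that its spanning trees have too many rays. A topological spanning tree can cope with surplus rays, since it may join them through their common end. Diestel and K\"uhn~\cite{DKTopological} showed that every graph with a normal spanning tree, in particular every countable connected graph, has a topological spanning tree. They left open whether every connected graph has one; see also~\cite{CycleSpace}.

Our first main result gives a negative answer. It also shows that Halin's conjecture fails in the opposite direction: a graph can force all its spanning trees to have too \emph{few} rays.

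\begin{mainTheorem}\label{main1}
There is a connected graph with $2^{\aleph_0}$ vertices that has no topological spanning tree. Moreover, for any finitely many spanning trees of this graph, there is an end that has no ray in any of them.
\end{mainTheorem}

Passing to the tangle compactification does not help, see Proposition~\ref{tanglearcs}. Our other two main results show that Theorem~\ref{main1} is best possible, both in the number of trees and in the size of the graph.

\begin{mainTheorem}\label{main2}
Every connected graph has countably many spanning trees such that each of its ends has a ray in one of them.
\end{mainTheorem}

\begin{mainTheorem}\label{main3}
Assume Martin's axiom. Then every connected graph with fewer than $2^{\aleph_0}$ vertices, or with fewer than $2^{\aleph_0}$ ends, has a topological spanning tree, and also a spanning tree that contains a ray from every end.
\end{mainTheorem}

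In particular, whether all connected graphs with $\aleph_1$ vertices have topological spanning trees is independent of ZFC. This is false under the continuum hypothesis, and true under Martin's axiom with $2^{\aleph_0}>\aleph_1$.

Our counterexample is modelled on the classical non-special trees of Kurepa and Baumgartner, see~\cite{Todorcevic}. Graphs defined on order trees go back to Brochet and Diestel~\cite{BrochetDiestel}, and Soukup~\cite{Soukup} used ladder systems on non-special trees to construct graphs of uncountable chromatic number. The two positive results rest on a decomposition due to Kurkofka and Pitz~\cite{KPRepresentation}. Martin's axiom was first applied to Halin's conjecture by Komj\'ath~\cite{Komjath}.

We proceed as follows. Section~\ref{secBackground} collects what we need about ends, arcs and order trees. In Section~\ref{secExample} we construct the counterexample and prove Theorem~\ref{main1}. Section~\ref{secDecomposition} provides the decomposition of an arbitrary graph along its ends, from which we derive Theorem~\ref{main2} in Section~\ref{secCovering} and Theorem~\ref{main3} in Section~\ref{secMA}. Section~\ref{secObservations} adds three observations, on the tangle compactification, on dominating vertices and on the Stone-\v{C}ech compactification.

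\section{Reviewing ends, arcs and order trees}\label{secBackground}

Throughout, $G=(V,E)$ is a connected graph and $X$ denotes a finite set of vertices. For $D\subset V$ we write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$, and we call $D$ \emph{connected} if $G[D]$ is. Other terminology follows~\cite{Bible}.

\subsection{Ends}
We write $\Omega$ for the set of ends of $G$, and $C(X,\omega)$ for the component of $G-X$ in which the rays of $\omega\in\Omega$ have their tails. A \emph{direction} of $G$ is a map $f$ that assigns to every $X$ a component of $G-X$ so that $f(X')\subset f(X)$ whenever $X\subset X'$. Every direction is of the form $C(\,\cdot\,,\omega)$ for a unique end $\omega$, by~\cite[Theorem~2.2]{DKEnds}.

An end $\omega$ \emph{lives in} $D\subset V$ if $C(X,\omega)\subset D$ for some $X$. A vertex \emph{dominates} $\omega$ if it lies in $X\cup C(X,\omega)$ for every $X$. An infinite set of vertices \emph{converges} to $\omega$ if, for every $X$, all but finitely many of its elements lie in $C(X,\omega)$.

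\subsection{Topological spanning trees}
The space $\modG$ consists of the 1-complex of $G$, which is open in it, and the ends of $G$. A basic open neighbourhood of an end $\omega$ consists of a component $C=C(X,\omega)$, the ends living in $C$, and, for every edge between $C$ and $X$, a half-open segment of that edge starting in $C$. This space is Hausdorff. \emph{Arcs} and \emph{circles} are the homeomorphic images of $[0,1]$ and $S^1$ in $\modG$. The endpoints of our arcs will always be vertices or ends.

\begin{definition}[\cite{DKTopological}]
A \emph{topological spanning tree} of $G$ is a path-connected subspace of $\modG$ that contains all vertices and ends, contains every edge of which it contains an inner point, and contains no circle.
\end{definition}

As $\modG$ is Hausdorff, any two points of a topological spanning tree are joined by a unique arc in it.

We use the following standard facts without further mention. An arc or circle contains every edge of which it contains an inner point, and it contains at least one edge because $V\cup\Omega$ is totally disconnected. Every vertex on it is incident with exactly two of its edges, or with exactly one if it is an endpoint. Its vertices form a discrete subset, so there are only countably many of them.

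For a component $C$ of $G-X$, let $\hat C\subset\modG$ consist of $C$, the ends living in $C$, and the inner points of the edges between $C$ and $X$.

\begin{lemma}\label{entering}
Let $C$ be a component of $G-X$.
\begin{enumerate}
\item An arc that starts outside $\hat C$ and ends in $\hat C$ has a last vertex $y$ in $N(C)$. All points after $y$ lie in $\hat C$, and the vertex following $y$ lies in $C$.
\item No circle contains exactly one edge between $C$ and $N(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\hat C$ is open and $\hat C\cup N(C)$ is closed. So a connected set that meets both $\hat C$ and its complement meets the finite set $N(C)$, and (i) follows. For (ii), delete the interior of one such edge from the circle, and apply (i) to the remaining arc to find another.
\end{proof}

\subsection{Order trees and ladder systems}
An \emph{order tree} is a poset $T$ with a least element $r$, its \emph{root}, in which every down-closure $\down{t}=\{\,s\mid s\le t\,\}$ is well-ordered. We write $\up{t}=\{\,s\mid s\ge t\,\}$. The \emph{level} of a node $t$ is the order type of $\down{t}\setminus\{t\}$, and $t$ is a \emph{successor} or a \emph{limit} if its level is a successor ordinal or a non-zero limit ordinal. A \emph{high-ray} is a non-empty down-closed chain without a greatest element. If $t$ is a limit, then $\rho_t:=\down{t}\setminus\{t\}$ is a high-ray, and $t$ is a \emph{top} of it.

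\begin{definition}
A \emph{ladder system} on $T$ assigns to every node $t$ a set $\Lambda(t)\subset\down{t}\setminus\{t\}$ so that the following hold.
\begin{enumerate}[label={\normalfont (L\arabic*)}]
\item If $s\in\Lambda(t)$ and $s<u<t$, then $s\in\Lambda(u)$.
\item If $t$ is a successor, then $\Lambda(t)$ is finite and contains the predecessor of $t$.
\item If $t$ is a limit, then $\Lambda(t)$ is cofinal in $\rho_t$.
\end{enumerate}
For a high-ray $\rho$ we let $\Lambda(\rho)$ be the set of all $s\in\rho$ such that $s\in\Lambda(t)$ for every $t\in\rho$ above $s$.
\end{definition}

By (L1) and (L2), the set $\Lambda(t)$ has order type $\omega$ whenever $t$ is a limit.

\begin{lemma}\label{stability}
Let $\rho$ be a high-ray and $s\in\rho$. Then $\Lambda(\rho)\cap\down{s}$ is finite, and it is equal to $\Lambda(t)\cap\down{s}$ for all sufficiently high $t\in\rho$. In particular, $\Lambda(\rho)$ is either finite or cofinal in $\rho$.
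\end{lemma}
\begin{proof}
For $t\in\rho$ above $s$, the sets $\Lambda(t)\cap\down{s}$ decrease as $t$ increases, by (L1). The first of them is finite by (L2), and their intersection is $\Lambda(\rho)\cap\down{s}$.
\end{proof}

\begin{lemma}\label{nochain}
An order tree with a ladder system has no uncountable chain.
\end{lemma}
\begin{proof}
Otherwise there is a down-closed chain $(\,t_\alpha\mid\alpha<\omega_1\,)$. For every limit ordinal $\alpha$, the levels of the finitely many nodes in $\Lambda(t_{\alpha+1})\setminus\{t_\alpha\}$ are bounded by an ordinal smaller than $\alpha$. By Fodor's lemma~\cite[Theorem~8.7]{Jech}, one bound $\gamma$ works for infinitely many limit ordinals $\delta_0<\delta_1<\cdots$. Let $\delta$ be their supremum. By (L3) there is $t_\alpha\in\Lambda(t_\delta)$ with $\alpha>\gamma$. For $\delta_n>\alpha$ we get $t_\alpha\in\Lambda(t_{\delta_n+1})$ from (L1), a contradiction.
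\end{proof}

\section{A graph without a topological spanning tree}\label{secExample}

\subsection{The graph}
We construct an order tree $T$ with a ladder system, level by level for all countable levels. We start with a root $r$ and $\Lambda(r)=\emptyset$.
\begin{itemize}
\item Every node $t$ receives, for every $n\in\N$ with $n\le\vert\Lambda(t)\vert$, a set of $\aleph_1$ successors $s$ for which $\Lambda(s)$ consists of $t$ and the $n$ lowest elements of $\Lambda(t)$.
\item A high-ray $\rho$ receives a top $t$ if and only if $\Lambda(\rho)$ is infinite. This top is unique, and we put $\Lambda(t)=\Lambda(\rho)$.
\end{itemize}
Conditions (L1) and (L2) hold by induction, and (L3) follows from Lemma~\ref{stability}. Inductively, every level has at most $2^{\aleph_0}$ nodes, and level $\omega$ has that many. So $\vert T\vert=2^{\aleph_0}$.

In this section, $G$ is the graph on $T$ in which every node $t$ is joined to all nodes in $\Lambda(t)$.

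\begin{lemma}\label{cones}
The graph $G$ is connected. For every successor $s$, the set $\up{s}$ is a component of $G-\Lambda(s)$ with neighbourhood $\Lambda(s)$.
\end{lemma}
\begin{proof}
Let $s$ be any node. By (L2) and (L3), every $t>s$ has a neighbour $u$ with $s\le u<t$. So $\up{s}$ is connected, and this applies to $\up{r}=T$. If $x\notin\up{s}$ is adjacent to $t\in\up{s}$, then $x\in\Lambda(t)$ and $x<s$, so $x\in\Lambda(s)$ by (L1).
\end{proof}

\subsection{Route systems}
The following notion lets us treat ordinary and topological spanning trees together.

\begin{definition}
A \emph{route system} assigns to every vertex $v$ an arc $A_v\subset\modG$ from $r$ to $v$, with $A_r=\{r\}$, so that for every vertex $u$ on $A_v$ the subarc from $r$ to $u$ is $A_u$. It \emph{reaches} an end $\omega$ if there is an arc $B$ from $r$ to $\omega$ such that for every vertex $u$ on $B$ the subarc from $r$ to $u$ is $A_u$.
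\end{definition}

The unique arcs in a topological spanning tree form a route system that reaches all ends. The paths in an ordinary spanning tree form a route system that reaches every end with a ray in that tree. Thus Theorem~\ref{main1} is a consequence of the next proposition.

\begin{proposition}\label{missed}
For any route systems $A^1,\dots,A^k$ of $G$ there is an end that none of them reaches. This end can be chosen so that only finitely many vertices dominate it.
\end{proposition}

The idea is to climb up $T$ and, at every limit node $t$, to discard the part of $\Lambda(t)$ that the routes to $t$ jump over. This cannot go on for $\omega_1$ steps, and where it stops we find the end.

\begin{proof}
We construct a down-closed chain $t_0<t_1<\cdots$, starting with $t_0=r$, such that
\begin{equation}\label{avoid}
\up{t_{\alpha+1}}\text{ contains no vertex of }A^1_{t_\alpha}\cup\dots\cup A^k_{t_\alpha}.
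\end{equation}
Whichever $\Lambda(t_{\alpha+1})$ we prescribe, we can achieve this: there are $\aleph_1$ candidates for $t_{\alpha+1}$, their up-closures are disjoint, and the $k$ arcs have only countably many vertices. Note that \eqref{avoid} has the following consequence, since $t_\beta\notin A^i_{t_\alpha}$ for $\alpha<\beta$.
\begin{equation}\label{order}
\begin{minipage}{0.85\textwidth}
If $\alpha<\beta$, and $t_\alpha$ and $t_\beta$ both lie on an arc $A^i_v$, or both lie on an arc along which $A^i$ reaches an end, then $t_\alpha$ comes before $t_\beta$.
\end{minipage}
\end{equation}

If $\alpha$ is zero or a successor ordinal, we choose $t_{\alpha+1}$ with $\Lambda(t_{\alpha+1})=\Lambda(t_\alpha)\cup\{t_\alpha\}$.

Now let $\alpha$ be a limit ordinal. If the high-ray $\{\,t_\beta\mid\beta<\alpha\,\}$ has no top, we stop. Otherwise we let $t=t_\alpha$ be its top. We claim that, for every $i$, the arc $A^i_t$ has a last vertex $x_i$ in $\rho_t$, and that $x_i\in\Lambda(t)$. To see this, let $u$ be the vertex preceding $t$ on $A^i_t$. If $u\in\Lambda(t)$, then $x_i=u$. Otherwise $u\in\up{s}$ for a successor $s$ of $t$. By Lemmas~\ref{entering} and~\ref{cones}, the arc $A^i_u$ has a last vertex $x_i$ in $\Lambda(s)$, and all its later vertices lie in $\up{s}$. As $t$ is not on $A^i_u$, we have $x_i\in\Lambda(s)\setminus\{t\}\subset\Lambda(t)$. This proves the claim.

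By \eqref{order}, the vertex $x_i$ is the highest node of $\rho_t$ on $A^i_t$. Let $f(\alpha)<\alpha$ be the level of the highest of $x_1,\dots,x_k$. Then
\begin{equation}\label{jump}
\text{no }t_\beta\text{ with }f(\alpha)<\beta<\alpha\text{ lies on any }A^i_{t_\alpha}.
\end{equation}
We choose $t_{\alpha+1}$ with
\begin{equation}\label{cut}
\Lambda(t_{\alpha+1})=\{t_\alpha\}\cup\big(\Lambda(t_\alpha)\cap\down{t_{f(\alpha)}}\big).
\end{equation}

By Lemma~\ref{nochain} the construction stops at some countable limit ordinal $\delta$. So $\rho=\{\,t_\alpha\mid\alpha<\delta\,\}$ has no top, which means that $\Lambda(\rho)$ is finite. Choose $\gamma<\delta$ with $\Lambda(\rho)\subset\down{t_\gamma}$.

Next we show that for every $\beta$ with $\gamma<\beta<\delta$ there is a limit ordinal $\varepsilon$ with $\beta<\varepsilon<\delta$ and $f(\varepsilon)\le\gamma$. As $\alpha$ increases, a node $t_\mu$ can disappear from $\Lambda(t_\alpha)$ only in a step \eqref{cut} with $f(\alpha)<\mu$. The node $t_\beta$ lies in $\Lambda(t_{\beta+1})$ but not in $\Lambda(\rho)$, so there are limit ordinals strictly between $\beta$ and $\delta$. Among them, choose $\varepsilon$ with $\mu=f(\varepsilon)$ minimal. Then $t_\mu\in\Lambda(t_\varepsilon)$, and $t_\mu$ does not disappear at any step from $\varepsilon$ on. Together with (L1) this gives $t_\mu\in\Lambda(\rho)$, so $\mu\le\gamma$ as desired.

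Hence there are limit ordinals $\gamma<\delta_0<\delta_1<\cdots$ with supremum $\delta$ such that $f(\delta_n)\le\gamma$ for all $n$. Put $s_n=t_{\delta_n+1}$ and $Y=\Lambda(s_0)\cap\down{t_\gamma}$. The set $Y$ is finite, and \eqref{cut} and (L1) give
\[
\Lambda(s_n)\subset Y\cup\{t_{\delta_n}\}\quad\text{for all }n.
\]
The connected sets $\up{s_n}$ decrease, and their intersection is empty because $\rho$ has no top. So they define a direction, and hence an end $\omega$ with $C(\Lambda(s_n),\omega)=\up{s_n}$ for all $n$. A vertex dominating $\omega$ lies in $\Lambda(s_n)\cup\up{s_n}$ for all $n$, and therefore in $Y$.

Suppose that some $A^i$ reaches $\omega$ along an arc $B$. By Lemma~\ref{entering}, the arc $B$ has a last vertex $y_n$ in $\Lambda(s_n)$, and the vertex following $y_n$ lies in $\up{s_n}$. Since the sets $\up{s_n}$ have empty intersection, no vertex equals $y_n$ for infinitely many $n$. As $Y$ is finite, it follows that $y_n=t_{\delta_n}$ for all large $n$. Take two such indices $n<m$. By \eqref{order}, the vertex $t_{\delta_n}$ comes before $t_{\delta_m}$ on $B$, so it lies on $A^i_{t_{\delta_m}}$. But $f(\delta_m)\le\gamma<\delta_n<\delta_m$, which contradicts \eqref{jump}.
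\end{proof}

\section{Decomposing a graph along its ends}\label{secDecomposition}

From now on, $G$ is again an arbitrary connected graph. We show that $G$ is built on an order tree with a ladder system, much like our example. The results of this section are essentially due to Kurkofka and Pitz~\cite{KPRepresentation}; for the first lemma see also~\cite{Pitz}. We include proofs, as we need the statements in a particular form.

\begin{lemma}\label{envelope}
Let $D\subset V$ be connected, and suppose that $N(D)$ converges to an end~$\omega$. Then there is a non-empty connected set $W\subset D$ such that
\begin{enumerate}
\item every vertex of $N(D)$ has a neighbour in $W$,
\item every component of $G[D\setminus W]$ has a finite neighbourhood in $G$, and
\item every end other than $\omega$ lives in $V\setminus W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a maximal set of disjoint rays of $\omega$ in $G[D]$. Let $U$ consist of the vertices of these rays and the vertices in $D$ that dominate $\omega$. Then $U\cup N(D)$ converges to $\omega$, because every $X$ meets only finitely many of the rays.

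Let $C$ be a component of $G[D\setminus U]$, and suppose that $N(C)\subset U\cup N(D)$ is infinite. By the star-comb lemma~\cite[Lemma~8.2.2]{Bible}, there is a subdivided infinite star with centre in $C$ and leaves in $N(C)$, or a comb with spine in $C$ and teeth in $N(C)$. In the first case the centre dominates $\omega$, and in the second the spine belongs to $\omega$. Both contradict the choice of $U$. So $N(C)$ is finite, and in particular $U\neq\emptyset$.

For every such $C$ choose a finite connected set $F_C\subset C$ that contains a neighbour of every vertex in $N(C)$. Let $W$ be the union of $U$ and all the sets $F_C$. Then $W$ is connected, since a path in $G[D]$ between vertices of $U$ can be rerouted through the sets $F_C$, and every $F_C$ has a neighbour in $U$. Moreover, (i) and (ii) hold.

For (iii), let $\eta\neq\omega$ be an end. As $U\cup N(D)$ converges to $\omega$, some $C(X,\eta)$ avoids $U\cup N(D)$. Then $C(X,\eta)$ either avoids $D$ or lies in a single component $C$. In the latter case $C(X\cup F_C,\eta)$ avoids $W$.
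\end{proof}

\begin{theorem}\label{decomposition}
There are an order tree $T$ and a partition $(\,V_t\mid t\in T\,)$ of $V$ into non-empty connected sets such that the following hold, where $D_t:=\bigcup_{u\ge t}V_u$.
\begin{enumerate}[label={\normalfont (D\arabic*)}]
\item Every $D_t$ is connected. Every vertex of $N(D_t)$ lies in some $V_s$ with $s<t$, and has a neighbour in $V_t$.
\item If $t$ is not a limit, then $V_t$ and $N(D_t)$ are finite.
\item The sets $\Lambda(t):=\{\,s<t\mid V_s\cap N(D_t)\neq\emptyset\,\}$ form a ladder system on $T$.
\item For every high-ray $\rho$ there is a unique end $\omega_\rho$ such that, for every $X$, we have $V_t\subset C(X,\omega_\rho)$ for all sufficiently high $t\in\rho$. The map $\rho\mapsto\omega_\rho$ is a bijection between the high-rays of $T$ and the ends of $G$.
\item If $t$ is a limit, then every ray in $G[V_t]$ belongs to $\omega_{\rho_t}$.
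\end{enumerate}
\end{theorem}
\begin{proof}
We define the nodes $t$ on the countable levels, and connected sets $V_t\subset D_t$, recursively. We start with $D_r=V$. The successors of a node $t$ correspond to the components of $G[D_t\setminus V_t]$, and the tops of a high-ray $\rho$ correspond to the components of $G[\,\bigcap_{s\in\rho}D_s\,]$. In both cases the component is the set $D_u$ of the new node $u$. Thus incomparable nodes have disjoint sets $D_u$, and inductively $N(D_u)\subset\bigcup_{s<u}V_s$. This implies (L1).

If $t$ is not a limit, then $N(D_t)$ will be finite. We let $V_t\subset D_t$ be a non-empty finite connected set that contains a neighbour of every vertex in $N(D_t)$. If $t$ is the successor of $p$, then $N(D_t)$ meets $V_p$ because $D_p$ is connected, so (L2) holds.

Now let $\rho$ be a high-ray whose nodes have been dealt with. For $s\in\rho$, the union of the sets $V_u$ with $s\le u\in\rho$ is connected, by (L2), (L3) and (D1). It avoids any given $X$ when $s$ is high enough. So these unions define a direction, and hence an end $\omega_\rho$ as in the first statement of (D4).

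Let $t$ be a top of $\rho$. For every $s\in\rho$, the set $D_t$ is a proper subset of the connected set $D_s$, so it has a neighbour in $D_s$. This gives (L3). If $s\in\rho$ is a successor, then the vertices of $N(D_t)$ in $\bigcup_{u<s}V_u$ lie in the finite set $N(D_s)$. Therefore $N(D_t)$ converges to $\omega_\rho$, and we let $V_t$ be the set provided by Lemma~\ref{envelope} for $D_t$. Then (D5) holds, and $N(D_u)$ is finite for all successors $u$ of $t$.

This completes the recursion. By Lemma~\ref{nochain} the tree $T$ has no uncountable chain. A vertex in no $V_t$ would lie in some $D_t$ on every countable level, so the sets $V_t$ partition $V$. It follows that $D_t=\bigcup_{u\ge t}V_u$.

It remains to show that $\rho\mapsto\omega_\rho$ is bijective. For an end $\eta$, let $\rho(\eta)$ be the down-closed chain of all $t$ such that $\eta$ lives in $D_t$. The end $\omega_\rho$ lives in $D_s$ for every successor $s\in\rho$, because $N(D_s)$ is finite. It does not live in $D_t$ for any top $t$ of $\rho$. So $\rho(\omega_\rho)=\rho$, and the map is injective.

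Given any end $\eta$, put $\rho=\rho(\eta)$. For $t\in\rho$, the end $\eta$ lives in $D_t\setminus V_t$. This is clear if $V_t$ is finite. If $t$ is a limit, then $\eta\neq\omega_{\rho_t}$, and it follows from Lemma~\ref{envelope}~(iii). Hence $\rho$ contains a successor of $t$, and so $\rho$ is a high-ray.

Suppose that $\eta\neq\omega_\rho$. Choose $X$ with $C(X,\eta)\neq C(X,\omega_\rho)$, and a successor $s\in\rho$ with $V_u\subset C(X,\omega_\rho)$ for all $u\in\rho$ with $u\ge s$. Then $C=C(X\cup N(D_s),\eta)$ lies in $D_s$ and avoids $V_u$ for all $u\in\rho$. For every $u\in\rho$, the set $C$ meets $D_u$ and avoids $N(D_u)$, so $C\subset D_u$. Thus $C\subset D_t$ for a top $t$ of $\rho$, contrary to the definition of $\rho$.
\end{proof}

For the rest of the paper we fix such a decomposition. We call the sets $V_t$ its \emph{parts}, and we write $\omega_t=\omega_{\rho_t}$ for limits $t$. By Lemma~\ref{nochain}, all high-rays of $T$ are countable.

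\section{Covering the ends with countably many spanning trees}\label{secCovering}

\subsection{Parent maps}
A \emph{parent map} $a$ chooses a node $a(t)\in\Lambda(t)$ for every node $t\neq r$. By (D1) we can then pick an edge $e_t$ of $G$ between $V_t$ and $V_{a(t)}$. Let $F_a$ consist of these edges and a spanning tree of each part. Since $a(t)<t$, iterating $a$ leads from every node to $r$ in finitely many steps, and $F_a$ is a spanning tree of $G$.

We say that $a$ \emph{climbs} a high-ray $\rho$ if there is a cofinal sequence $t_0<t_1<\cdots$ in $\rho$ with $a(t_{n+1})=t_n$ for all $n$. In this case $F_a$ contains a ray that runs through the parts $V_{t_0},V_{t_1},\dots$ in turn, and this ray belongs to $\omega_\rho$ by (D4).

\begin{lemma}\label{climbing}
Let $a$ be a parent map and let $W$ be a cofinal subset of a high-ray $\rho$. Suppose that, for every $s\in\rho$, all sufficiently high $t\in W$ satisfy $s<a(t)\in W$. Then $a$ climbs $\rho$.
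\end{lemma}
\begin{proof}
Choose a cofinal sequence $s_0<s_1<\cdots$ of successors in $\rho$ such that every $t\in W$ with $t\ge s_{n+1}$ satisfies $s_n<a(t)\in W$. Let $Y_n$ be the finite set of all $y\in W\cap\Lambda(s_{n+1})$ with $y>s_n$.

If we iterate $a$ from any $t\in W$ with $t\ge s_{n+1}$, then the first iterate below $s_{n+1}$ lies in $Y_n$, by (L1) and the choice of $s_{n+1}$. So $Y_n$ is non-empty, and every node in $Y_{n+1}$ has an iterate in $Y_n$. By K\"onig's infinity lemma there are nodes $y_n\in Y_n$ such that each $y_n$ is an iterate of $y_{n+1}$. Together with the iterates between them, they form the required sequence.
\end{proof}

\subsection{Three kinds of high-rays}
Which parent map climbs $\rho$ will depend on $\Lambda(\rho)$. For $k\in\N$, let $a_k$ be the parent map that sends every successor to its predecessor, and every limit $t$ to the $(k+1)$st lowest element of $\Lambda(t)$.

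\begin{lemma}\label{kindOne}
If $\vert\Lambda(\rho)\vert\le k$, then $a_k$ climbs $\rho$.
\end{lemma}
\begin{proof}
Let $s\in\rho$. By Lemma~\ref{stability}, all sufficiently high $t\in\rho$ have at most $k$ elements of $\Lambda(t)$ in $\down{s}$. Hence $a_k(t)>s$ for all sufficiently high $t\in\rho$, and Lemma~\ref{climbing} applies with $W=\rho$.
\end{proof}

To deal with the high-rays for which $\Lambda(\rho)$ is infinite, we colour the nodes of $T$ recursively with natural numbers:
\[
c(t):=\begin{cases}1+\max\{\,c(s)\mid s\in\Lambda(t)\,\}&\text{if this maximum exists,}\\ 0&\text{otherwise.}\end{cases}
\]
Thus a node $t\neq r$ has colour $0$ if and only if $c$ is unbounded on $\Lambda(t)$. Let $b$ be a parent map that sends every node $t$ of positive colour to an element of $\Lambda(t)$ of maximum colour.

\begin{lemma}\label{kindTwo}
If $c$ is unbounded on $\Lambda(\rho)$, then $b$ climbs $\rho$.
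\end{lemma}
\begin{proof}
Let $W$ be the set of nodes of positive colour in $\rho$. It is cofinal in $\rho$ by Lemma~\ref{stability}. Given $s\in\rho$, choose $y\in\Lambda(\rho)$ whose colour is positive and exceeds all colours on the finite set $\Lambda(\rho)\cap\down{s}$. For sufficiently high $t\in W$ we have $y\in\Lambda(t)$ and $\Lambda(t)\cap\down{s}=\Lambda(\rho)\cap\down{s}$. Then $c(b(t))\ge c(y)$, which gives $s<b(t)\in W$. So Lemma~\ref{climbing} applies.
\end{proof}

Finally, for $k\in\N$ we define a parent map $d_k$. If $t\neq r$ has colour $0$, let $w$ be the lowest element of $\Lambda(t)$ with $c(w)>k$. Only finitely many elements of $\Lambda(t)$ lie below $w$. If some of them have colour $0$, we let $d_k(t)$ be the highest of these. In all other cases we choose $d_k(t)\in\Lambda(t)$ arbitrarily.

\begin{lemma}\label{kindThree}
If $\Lambda(\rho)$ is infinite and $c\le k$ on $\Lambda(\rho)$, then $d_k$ climbs $\rho$.
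\end{lemma}
\begin{proof}
Any $y<y'$ in $\Lambda(\rho)$ satisfy $y\in\Lambda(y')$, so $c(y')>0$ implies $c(y')>c(y)$. Hence at most $k$ nodes of $\Lambda(\rho)$ have positive colour. In particular, the set $W$ of nodes of colour $0$ in $\rho\setminus\{r\}$ is cofinal in $\rho$.

Given $s\in\rho$, choose $y\in\Lambda(\rho)$ of colour $0$ with $y>s$. For sufficiently high $t\in W$ we have $\Lambda(t)\cap\down{y}=\Lambda(\rho)\cap\down{y}$, and this set contains $y$ and no node of colour greater than $k$. So $d_k(t)$ has colour $0$ and $d_k(t)\ge y>s$. Again, Lemma~\ref{climbing} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemmas~\ref{kindOne}, \ref{kindTwo} and~\ref{kindThree}, every high-ray is climbed by $b$, by some $a_k$ or by some $d_k$. By (D4), the spanning trees $F_b$, $F_{a_k}$ and $F_{d_k}$ for $k\in\N$ are as desired.
\end{proof}

\section{Obtaining topological spanning trees from Martin's axiom}\label{secMA}

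An \emph{index function} on $T$ is a map $\iota$ from the limit nodes to $\N$ such that $\iota(u)\neq\iota(t)$ whenever $u<t$. We first show, in ZFC, that an index function yields both kinds of trees in Theorem~\ref{main3}.

Suppose that $\iota$ is an index function. Below every limit $t$ there are only finitely many limits of smaller index. So by (L3) there is a parent map $a$ that sends every successor to its predecessor and satisfies
\begin{equation}\label{indexrule}
a(t)>u\quad\text{for all limits }u<t\text{ with }\iota(u)<\iota(t).
\end{equation}
We call a pair $(s,t)$ with $s\le t$ \emph{narrow} if $s$ is not a limit and $a(u)\ge s$ for all $u$ with $s<u\le t$. For example, $(r,t)$ is always narrow.

\begin{lemma}\label{narrow}
Every high-ray $\rho$ has a cofinal sequence $s_0<s_1<\cdots$ such that all the pairs $(s_n,s_{n+1})$ are narrow. In particular, $a$ climbs $\rho$.
\end{lemma}
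\begin{proof}
It suffices to find, above any given $x\in\rho$, a successor $s\in\rho$ with $a(t)\ge s$ for all $t\in\rho$ above $s$. If $\rho$ has no limit above $x$, we take the successor of $x$ in $\rho$. Otherwise let $u$ be the limit of least index above $x$ in $\rho$, and let $s$ be its successor in $\rho$. Every limit $t\in\rho$ above $s$ has $\iota(t)>\iota(u)$, so $a(t)\ge s$ by \eqref{indexrule}. For successors $t$ the inequality is clear.

Since $(s_n,s_{n+1})$ is narrow, iterating $a$ from $s_{n+1}$ leads to $s_n$. So $a$ climbs $\rho$.
\end{proof}

Thus the spanning tree $F_a$ contains a ray from every end. It may have many rays in an end $\omega_t$, and then its closure contains circles. To avoid these, we shall attach some parts through the end below them instead of by an edge.

Call a node $t$ \emph{floating} if $G[V_t]$ contains a ray. Floating nodes are limits, by (D2). If $t$ is not floating, let $\Phi_t$ be any spanning tree of $G[V_t]$. If $t$ is floating, choose a maximal set of disjoint rays in $G[V_t]$. The components of the rest of $G[V_t]$ are rayless. We take a spanning tree of each, and join it by a single edge to one of the rays. This gives a spanning forest $\Phi_t$ of $G[V_t]$ that has no double ray, and by (D5) each of its components contains a ray of $\omega_t$.

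Let $S\subset\modG$ consist of all the forests $\Phi_t$, the edges $e_t$ for all nodes $t\neq r$ that are not floating, and all the ends of $G$.

\begin{lemma}\label{pathconnected}
The subspace $S$ is path-connected.
\end{lemma}
\begin{proof}
For a narrow pair $(s,t)$, let $S[s,t]\subset S$ consist of
\begin{itemize}
\item the forests $\Phi_u$ with $s\le u\le t$,
\item the edges $e_u$ for the non-floating nodes $u$ with $s<u\le t$, and
\item the ends $\omega_u$ for the limits $u$ with $s<u\le t$.
\end{itemize}
We start with an observation. Let $\rho$ and $s_0<s_1<\cdots$ be as in Lemma~\ref{narrow}, and suppose that all the sets $S[s_n,s_{n+1}]$ are path-connected. By (D4), for every $X$ and all large $n$, the parts $V_u$ with $s_n\le u\in\rho$ lie in $C(X,\omega_\rho)$. Then the ends in $S[s_n,s_{n+1}]$ live in $C(X,\omega_\rho)$ as well, again by (D4). So every neighbourhood of $\omega_\rho$ contains $S[s_n,s_{n+1}]$ for all large $n$. Concatenating paths in these sets, we obtain a path from $V_{s_0}$ to $\omega_\rho$ in $\{\omega_\rho\}\cup\bigcup_n S[s_n,s_{n+1}]$.

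We now show by induction on the level of $t$ that $S[s,t]$ is path-connected for every narrow pair $(s,t)$. For $t=s$ it is a finite tree. For $t>s$, the union $S'$ of the sets $S[s,u]$ with $s\le u<t$ is path-connected by the induction hypothesis. If $t$ is a limit, then the observation, applied to $\rho_t$ with $s_0\ge s$, shows that $S'\cup\{\omega_t\}$ is path-connected too. If $t$ is floating, every vertex of $\Phi_t$ is joined to $\omega_t$ by a ray in $\Phi_t$. Otherwise $\Phi_t$ is a tree, which $e_t$ joins to $V_{a(t)}\subset S'$. This completes the induction.

Taking $s=r$, we see that all vertices lie in one path-component of $S$. By the observation and (D4), so do all ends.
\end{proof}

\begin{lemma}\label{nocircle}
The subspace $S$ contains no circle.
\end{lemma}
\begin{proof}
Suppose that $K\subset S$ is a circle. For a successor $s$, the set $D_s$ is a component of $G-N(D_s)$, and $N(D_s)$ is finite. The only edges of $S$ between $D_s$ and $N(D_s)$ are $e_s$ and the edges $e_t$ of non-floating limits $t>s$ with $a(t)<s$. So Lemma~\ref{entering}~(ii) gives:
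\begin{equation}\label{second}
\text{if }e_s\subset K,\text{ then }e_t\subset K\text{ for some limit }t>s\text{ with }a(t)<s.
\end{equation}

Assume first that $K$ contains the edge $e_u$ of some limit $u$, and choose $u$ with $\iota(u)$ minimal. Every limit $t>u$ with $e_t\subset K$ has $\iota(t)>\iota(u)$, and hence $a(t)>u$ by \eqref{indexrule}. By \eqref{second}, it follows that $K$ contains no edge $e_s$ with $s$ a successor of $u$. So all edges of $K$ incident with $V_u$, other than $e_u$, lie in $\Phi_u$. Following $K$ from $e_u$ into $V_u$, we now obtain a ray in the tree $\Phi_u$. But $u$ is not floating, since $e_u\subset S$, a contradiction.

So $K$ contains no edge $e_u$ of a limit $u$, and by \eqref{second} it contains no edge $e_s$ of a successor $s$ either. Thus all edges of $K$ lie in the forests $\Phi_t$. Following $K$ in both directions from any of its edges, we obtain a double ray in some $\Phi_t$, a contradiction.
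\end{proof}

We have shown the following.

\begin{theorem}\label{special}
If $T$ has an index function, then $G$ has a topological spanning tree, and also a spanning tree that contains a ray from every end.\qed
\end{theorem}

The index function is provided by a theorem of Baumgartner, Malitz and Reinhardt.

\begin{theorem}[\cite{BMR}]\label{BMR}
Assume Martin's axiom. Then every order tree with fewer than $2^{\aleph_0}$ nodes and no uncountable chain is a union of countably many antichains.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $L$ be the set of high-rays of $T$ that have a top. Ordered by inclusion, and with the empty set added as a root, it is an order tree without uncountable chains. We have $\vert L\vert\le\vert V\vert$ because the parts are non-empty and disjoint, and $\vert L\vert\le\vert\Omega\vert$ by (D4). So by Theorem~\ref{BMR} there is a partition of $L$ into antichains $L_0,L_1,\dots$. Letting $\iota(t)=n$ for $\rho_t\in L_n$ defines an index function, and Theorem~\ref{special} applies.
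\end{proof}

If $G$ has only countably many ends, then $L$ is countable, and the conclusion of Theorem~\ref{main3} holds in ZFC.

\section{Three observations about reaching the ends}\label{secObservations}

Our first observation is that tangles cannot supply the missing arcs. We recall the tangle compactification $\tanG$ from~\cite{EndsAndTangles,KPStoneCech}. Its points are those of the 1-complex of $G$ and the $\aleph_0$-tangles, which form a totally disconnected subspace. For every $X$, a tangle $\tau$ induces an ultrafilter $U(\tau,X)$ on the set $\cC_X$ of components of $G-X$. The ends are the tangles for which all these ultrafilters are principal. The topology is generated by the open sets of the 1-complex and the sets $\cO(X,\cC)$ for $\cC\subset\cC_X$. Here $\cO(X,\cC)$ consists of $\bigcup\cC$, the inner points of the edges between $\bigcup\cC$ and $X$, and the tangles $\tau$ with $\cC\in U(\tau,X)$. The inclusion $\modG\to\tanG$ is continuous.

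\begin{proposition}\label{tanglearcs}
Every continuous injection $\sigma$ from $[0,1]$ or $S^1$ to $\tanG$ has its image in $\modG$, and is continuous as a map to $\modG$. Hence the graph of Theorem~\ref{main1} has no subspace of $\tanG$ that joins all its vertices and ends by injective paths and contains no injective loop.
\end{proposition}
\begin{proof}
Let $\sigma(p)=\tau$ be a tangle, and let $X$ be given. Choose a non-trivial interval $J$ that is a neighbourhood of $p$ and satisfies $\sigma[J]\subset\cO(X,\cC_X)$. The connected set $\sigma[J]$ does not consist of tangles only, so it meets $\cO(X,\{C\})$ for some $C\in\cC_X$. The open sets $\cO(X,\{C\})$ and $\cO(X,\cC_X\setminus\{C\})$ partition $\cO(X,\cC_X)$, so $\sigma[J]\subset\cO(X,\{C\})$. Thus $U(\tau,X)$ is principal. As $X$ was arbitrary, $\tau$ is an end.

Since $\sigma$ is injective and $\sigma[J]$ avoids $X$, the path $\sigma\vert_J$ cannot leave an edge between $C$ and $X$ once it has entered it from $C$. So it meets the interiors of such edges only in an initial and a final segment of $J$, and we can shrink $J$ to avoid these. Then $\sigma[J]$ lies in every basic neighbourhood of $\tau$ in $\modG$ defined by $X$. This gives continuity at $p$. At all other points the two topologies agree.

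A subspace as in the last statement would therefore yield a route system that reaches all ends, contrary to Proposition~\ref{missed}.
\end{proof}

Our second observation concerns the ends that a single spanning tree can cover. By Carmesin's theorem~\cite{Carmesin}, one spanning tree suffices for the undominated ends. This extends to any fixed bound on the number of dominating vertices, and no further.

\begin{proposition}
For every $k\in\N$, every connected graph has a spanning tree that contains a ray from each end dominated by at most $k$ vertices. This becomes false if `at most $k$' is replaced with `only finitely many'.
\end{proposition}
\begin{proof}
Let $\rho$ be a high-ray and $s\in\Lambda(\rho)$. For $t\in\rho$ above $s$, the sets $V_s\cap N(D_t)$ are non-empty and decreasing, and the first of them is finite. So some vertex $v$ lies in all of them. By (D1) it has a neighbour in each of these parts $V_t$, so $v$ dominates $\omega_\rho$ by (D4). Hence, if at most $k$ vertices dominate $\omega_\rho$, then $\vert\Lambda(\rho)\vert\le k$, and $F_{a_k}$ contains a ray of $\omega_\rho$ by Lemma~\ref{kindOne}. The second statement follows from Proposition~\ref{missed}.
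\end{proof}

Finally, Kurkofka and Pitz~\cite[\S7]{KPStoneCech} extended the jumping arc lemma to all graphs by using subcontinua of the Stone-\v{C}ech compactification $\beta G$ in place of arcs. Theorem~\ref{main1} shows that some such replacement is necessary for a theory of spanning trees in arbitrary graphs. With subcontinua, existence follows from the usual compactness argument. For $F\subset E$, write $\beta G[F]$ for the space obtained from $\beta G$ by deleting the inner points of all edges outside $F$. It contains all vertices and the entire remainder.

\begin{proposition}
Every connected graph $G$ has a set $F$ of edges such that $\beta G[F]$ is a continuum, while $\beta G[F\setminus\{e\}]$ is disconnected for every $e\in F$.
\end{proposition}
\begin{proof}
The interior of every edge is open in $\beta G$, see~\cite[\S7]{KPStoneCech}, so all the spaces $\beta G[F]$ are compact. The space $\beta G[E]=\beta G$ is a continuum, and the intersection of a chain of continua is a continuum~\cite[Theorem~6.1.18]{Engelking}. By Zorn's lemma there is a minimal set $F$ for which $\beta G[F]$ is a continuum.
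\end{proof}

\end{document}
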